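\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rep}[1]{\underline{#1}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ord}{\mathrm{ord}\,}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE \bf Absolutely Stable Dark Matter and Radiative Neutrino Mass from $SU(9)$ Unification\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1in}
\begin{abstract}
When $SU(5)$ is extended to $SU(6)$ or $SU(7)$ to accommodate radiative neutrino mass, dark matter is expected to decay. It is shown that in $SU(9)$ it can be absolutely stable, because of an unbroken $Z_5$ subgroup of the gauge group. An anomaly-free model is given, with an explicit vacuum, massive exotic fermions, one-loop neutrino masses and one-loop gauge coupling unification. For three families and the standard embedding of $SU(5)$, no smaller $SU(N)$ has an exact dark gauge symmetry, whatever its fermion content. Every odd prime order occurs for some $N$, and $Z_3$ occurs if and only if the number of families is a multiple of three.
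\end{abstract}

\newpage

Neutrinos have mass, and most of the matter in the Universe is dark. The standard model (SM) explains neither fact. The scotogenic mechanism~\cite{m06} connects the two: neutrino mass comes from a loop of singlet fermions $N$ and scalar doublets $\eta$, which are odd under a $Z_2$ that keeps the lightest of them stable. In a second version~\cite{mpr13}, $N$ is a Dirac fermion, there are two doublets of opposite dark charge, and the symmetry is $U(1)_D$.

Can the dark symmetry come from grand unification? Ma~\cite{m13} embedded the two loops in $SU(6)$ and $SU(7)$, and argued that dark matter should then decay as the proton does. The full particle content and the unification of couplings were left open. He later gave a complete $SU(6)$ model~\cite{m20}, with an imposed $Z_2$, tree-level neutrino masses and unstable dark matter. Barr's $SU(6)$ model~\cite{b12} relies on an accidental global symmetry. A scotogenic $SU(7)$ model with a residual $Z_2$ has been reported~\cite{dkp18}, but with a nonstandard hypercharge embedding and exotic electric charges. Rizzo~\cite{r22} examined antisymmetric tensors of $SU(6)$ to $SU(10)$ for a surviving $U(1)_D$, and found no model meeting all his requirements. A discrete gauge symmetry~\cite{kw89} would forbid dark-matter decay altogether. One is known in $SO(10)$ and $E_6$, namely matter parity~\cite{so10}. No example appears to be known in the $SU(N)$ extensions of $SU(5)$.

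The difficulty is that an unbroken symmetry tends to forbid masses for the exotic fermions. To state the problem precisely, let $G_{SM}\subset SU(5)\subset SU(N)$, where $G_{SM}$ is the SM gauge group and $\rep{N}$ is a $\rep{5}$ plus singlets. Let the fermions contain $n\geq1$ chiral families. An element $g$ of $SU(N)$ will be called a \emph{dark symmetry} if
\begin{itemize}
\item[(i)] it commutes with $G_{SM}$ but does not belong to it;
\item[(ii)] it acts on all quarks and leptons as a common sign $\theta=\pm1$;
\item[(iii)] all other fermions admit masses invariant under $G_{SM}$ and $g$.
\end{itemize}
The sign $\theta=-1$ is allowed because it can be undone by a $2\pi$ rotation, as for matter parity. Three results are obtained here.
\begin{itemize}
\item[(A)] $SU(9)$ has a three-family scotogenic model with an unbroken dark symmetry of order five. Nothing beyond gauge invariance is needed for stability.
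\item[(B)] For odd $n$, some anomaly-free fermion content of $SU(N)$ has a dark symmetry if and only if $N\geq9$.
\item[(C)] Let $p$ be an odd prime. Some anomaly-free $SU(N)$ theory with $n$ families has a dark symmetry of order $p$ if and only if $p\geq5$ or $n$ is a multiple of three.
\end{itemize}
In (B) and (C), there is no restriction on the type or number of fermion representations.

In $SU(5)$~\cite{gg74}, a family is $\rep{5}^*+\rep{10}$. To extend this to $SU(9)$, split the index $a$ into an $SU(5)$ index $\alpha$ and a dark index $j=1,2,3,4$, read modulo 5. Define
\begin{equation}
g=\diag(1,1,1,1,1,\zeta,\zeta^2,\zeta^3,\zeta^4),\qquad \zeta=e^{2\pi i/5}.
\label{g}
\end{equation}
The dark indices span the representation $W$ of $Z_5$ which contains each nonzero charge once. The pairs $14$ and $23$ are neutral, and the pairs $24,34,12,13$ have charges $1,2,3,4$. Hence $\wedge^2W=2+W$, $\wedge^3W=W$ and $\wedge^4W=1$. The antisymmetric tensors $\Psi^{abcd}\sim\rep{126}$ and $\Omega_{ab}\sim\rep{36}^*$ therefore decompose under $SU(5)\times Z_5$ as
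\begin{align}
\rep{126}&=\rep{5}^*+\rep{10}^*\,W+\rep{10}\,(2+W)+\rep{5}\,W+\rep{1},\\
\rep{36}^*&=\rep{10}^*+\rep{5}^*\,W+\rep{1}\,(2+W).
\end{align}
Their anomalies, $+5$ and $-5$, cancel, and their sum is
\begin{equation}
(\rep{5}^*+\rep{10})+(\rep{10}+\rep{10}^*)(1+W)+(\rep{5}+\rep{5}^*)\,W+\rep{1}\,(3+W).
\label{key}
\end{equation}
This is one neutral family plus a set which is vectorlike under $SU(5)\times Z_5$. So $g$ is a dark symmetry. The counting of $SU(5)$ families in antisymmetric tensors is due to Georgi~\cite{g79}, and was extended to other representations in Ref.~\cite{f15}. The new point in Eq.~(\ref{key}) is that the exotic states pair up charge by charge.

The model has three copies of $\Psi+\Omega$, and three copies of a vectorlike pair $F^a\sim\rep{9}$, $\bar F_a\sim\rep{9}^*$. The scalars are
\begin{equation}
\begin{gathered}
Z,C,\Sigma_{1,2}\sim\rep{80},\qquad T^{ab}_c\sim\rep{315},\qquad S^{ab},S'^{ab}\sim\rep{36},\\
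\Phi^{abcd}\sim\rep{126},\qquad X^{abc}\sim\rep{84},\qquad R^{ab}\sim\rep{45},\qquad H^a\sim\rep{9}.
\end{gathered}
\end{equation}
Here $Z$ is Hermitian and the others are complex. The tensor $T$ is traceless and antisymmetric in $ab$, and $R$ is symmetric.

Consider first the breaking of $SU(9)$. Measure the fields in units of the unification scale $M_U$, and let $K^{ab}=T^{ac}_dT^{bd}_c$. The vacuum is defined by the covariant conditions
\begin{gather}
ZC=0,\qquad CC^\dagger=C^\dagger C,\qquad Z^2+Z=6(1-CC^\dagger),\label{v1}\\
\tr CC^\dagger=4,\qquad C^2=C^{\dagger2},\qquad \tr C^2=0,\label{v2}\\
T^{ab}_dZ^d_c=0,\qquad C^a_dT^{db}_c+C^b_dT^{ad}_c=(i-1)\,T^{ab}_dC^d_c,\label{v3}\\
\tfrac12\,T^{\dagger c}_{ab}\,T^{ab}_d=(CC^\dagger)^c_d,\label{v4}\\
ZS=ZS'=0,\qquad CS=C^\dagger S'=K,\qquad \Phi=S\wedge S.\label{v5}
\end{gather}
Each is at most quadratic in the fields. Summing the squared norms of the differences of their two sides gives a renormalizable potential, whose global minima are the solutions.

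There is exactly one solution up to gauge transformations. By Eq.~(\ref{v1}), $C$ is normal, and on its image $Z=0$ and $CC^\dagger=1$. By Eq.~(\ref{v2}), this image has dimension four and the eigenvalues there are fourth roots of unity. Each occurs once, since $\tr C=\tr C^2=0$. On the kernel of $C$, $(Z-2)(Z+3)=0$, and $\tr Z=0$ fixes the multiplicities. Thus
\begin{equation}
Z=\diag(2,2,2,-3,-3,0,0,0,0),\qquad C=\diag(0,0,0,0,0,1,i,-i,-1).
\end{equation}
Equation~(\ref{v3}) allows $T^{ab}_c\neq0$ only if $c$ is dark and the eigenvalues obey $C_a+C_b=(i-1)C_c$. This leaves the four components $T^{j,2j}_{3j}$, which have unit modulus by Eq.~(\ref{v4}). A rotation of the dark indices by phases $u_j$ preserves them if
\begin{equation}
u_1u_2=u_3,\qquad u_3u_1=u_4,\qquad u_2u_4=u_1,\qquad u_4u_3=u_2.
\end{equation}
Eliminating $u_3$ and $u_4$ gives $u_1u_2^2=u_1^3u_2=1$, so that $u_1^5=1$ and $u_j=u_1^j$. Since these solutions are finite in number, the four rotations can remove the four phases of $T$. Then $K^{14}=K^{23}=1$, and the remaining expectation values are
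\begin{equation}
T^{j,2j}_{3j}=1,\qquad S^{14}=S'^{14}=1,\qquad S'^{23}=-S^{23}=i,\qquad \Phi^{1234}\neq0.
\end{equation}
The unbroken group is exactly $G_{SM}\times Z_5$, with $Z_5$ generated by Eq.~(\ref{g}). The same steps, applied to the linearized conditions, leave only gauge directions flat. All physical components of these six fields are therefore superheavy.

The exotic fermions obtain masses from the couplings below. The first four may be taken proportional to the unit matrix in family space.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Coupling & Components paired\\
\hline
$\Psi\,\Omega\,S^\dagger$ & $\Omega_{\alpha j}$ with $\Psi^{\alpha j14}$ ($j=2,3$) or $\Psi^{\alpha j23}$ ($j=1,4$)\\
 & $\Omega_{\alpha\beta}$ with $\Psi^{\alpha\beta14}+i\Psi^{\alpha\beta23}$\\
 & $\Psi^{1234}$ with $\Omega_{14}$ and $\Omega_{23}$\\
$\Omega\,\Omega\,\Phi$ & $\Omega_{14}$ with $\Omega_{23}$, $\Omega_{12}$ with $\Omega_{34}$, $\Omega_{13}$ with $\Omega_{24}$\\
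$\Omega\,F\,T$ & $\Omega_{j,2j}$ with $F^{3j}$\\
$\epsilon\,\Psi\,F\,\Phi$ & $\Psi^{\alpha\beta\gamma\delta}$ with the $\rep{5}$ of $F$\\
$\epsilon\,\Psi\,\Psi\,T$ & $\Psi^{\alpha\beta,3j,4j}$ with $\Psi^{\alpha\beta\gamma,3j}$\\
\hline
\end{tabular}
\end{center}
The neutral singlets $(\Psi^{1234},\Omega_{14},\Omega_{23})$ have a mass matrix with zero diagonal and three nonzero off-diagonal entries, so it is nonsingular. The singlets with $Z_5$ charge have an invertible $\Omega F$ block and no $FF$ block, so their matrix is nonsingular too.

The last coupling needs more care. It is
\begin{equation}
B(\Psi,\Psi')=\epsilon_{a_1\ldots a_9}\,\Psi^{a_1a_2a_3a_4}\,\Psi'^{\,c\,a_5a_6a_7}\,T^{a_8a_9}_c .
\end{equation}
Antisymmetrizing over the ten upper indices gives zero. Since $T$ is traceless, this implies $B(\Psi,\Psi')=-B(\Psi',\Psi)$, so $B$ gives masses to only two of the three copies. It is enough to take
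\begin{equation}
y\,B(\Psi_1,\Psi_2)+\Lambda^{-1}B(\Psi_3,C\Psi_3),
\label{dim5}
\end{equation}
where $C$ acts as a generator and $\Lambda$ is a cutoff. The eigenvalues of $C$ on the two paired components differ by $C_{4j}\neq0$, so the second term gives the third copy a mass of order $M_U^2/\Lambda$.

The fermions which remain light are three copies of
\begin{equation}
\rep{10}=(\Psi^{\alpha\beta14}-i\Psi^{\alpha\beta23})/\sqrt2,\qquad \rep{5}^*=\bar F_\alpha,\qquad N_j=\bar F_j .
\end{equation}
As in Ref.~\cite{m13}, the neutrino and the dark fermions share an antifundamental multiplet.

The light scalars are selected by adding to the potential
\begin{align}
V'={}&\tfrac12\big|ZR+RZ^T+(3+m_\eta)(R-wK)\big|^2+|X-S'\wedge H|^2\nonumber\\
&+\kappa\,H^\dagger(Z^2+3Z)H+\lambda(H^\dagger H)^2,
\end{align}
with $m_\eta,w\ll1$ and $\kappa,\lambda>0$. The first term gives $R^{14}=R^{23}=w$. The combination $Z_a+Z_b+3$ vanishes only for one weak and one dark index. Hence the only light components of $R$ are four doublets $\eta_j$, of mass $m_\eta$. The color triplet in $H$ is superheavy. The Higgs doublet $\phi$ in $H$ and the singlets $s_j=H^j$ stay light, with masses set independently by small $H^\dagger H$ and $|CH|^2$ terms. The second term puts an admixture of $\phi$ into $X^{\alpha14}$ and $X^{\alpha23}$. Since $\phi$ has no $Z_5$ charge, electroweak breaking preserves $Z_5$.

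Quark and charged-lepton masses come from
\begin{equation}
\epsilon\,\Psi\,\Psi\,H,\qquad \Psi^{abcd}\bar F_aX^\dagger_{bcd},\qquad \Lambda^{-1}\Psi^{abcd}(\bar FZ)_aX^\dagger_{bcd}.
\label{yuk}
\end{equation}
The first joins $\Psi^{\alpha\beta14}$ to $\Psi^{\gamma\delta23}$. Both contain the light $\rep{10}$, so the up-quark Yukawa matrix is an arbitrary symmetric matrix. In the other two, $S'^\dagger$ selects exactly the light $\rep{10}$. They give $Y_d=Y+2Y'$ and $Y_e^T=Y-3Y'$ with independent matrices $Y$ and $Y'$, which removes the $SU(5)$ mass relation in the manner of Ref.~\cite{eg79}.

Neutrino mass comes from the couplings $\frac12h\,\bar F_a\bar F_bR^{ab}$ and $\frac12\mu\,R^\dagger_{ab}H^aH^b$. The first is the $SU(9)$ counterpart of the one in Ref.~\cite{m13}. Let $h$ be diagonal, with positive entries $h_k$, and take $\mu$ and $w$ real. The light fields then have
\begin{align}
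-{\cal L}={}&\sum_{k,j}h_k\,(\nu_k\eta^0_j-e_k\eta_j^+)N_{kj}+\sum_kM_k\,(N_{k1}N_{k4}+N_{k2}N_{k3})\nonumber\\
&+\mu'\sum_j(\eta_j^\dagger\phi)\,s_j+\mu w\,(s_1s_4+s_2s_3)+{\rm H.c.},
\end{align}
where $M_k=h_kw$, and $\mu'/\mu$ is the component of $\phi$ along $H$. The only tree-level neutrino mass comes from the superheavy triplet in $R$. It is of order $h\mu v^2/M_U^2$, with $v=174$ GeV, and is negligible.

There are two copies of the loop of Ref.~\cite{mpr13}, one for $j=1,4$ and one for $j=2,3$. The quartic vertex of that loop is here generated by the exchange of $s_j$. In the basis $(\eta_1^0,s_1,s_4^*,\eta_4^{0*})$,
\begin{equation}
{\cal M}^2=\begin{pmatrix}m_\eta^2&\mu'v&0&0\\ \mu'v&m_s^2&\mu w&0\\ 0&\mu w&m_s^2&\mu'v\\ 0&0&\mu'v&m_\eta^2\end{pmatrix}.
\end{equation}
A scalar of squared mass $x$ contributes the usual loop factor $M_kI_k(x)/16\pi^2$. Each copy has two orientations, so up to a sign
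\begin{equation}
m_{\nu_k}=\frac{h_k^2M_k}{4\pi^2}\,\big[I_k({\cal M}^2)\big]_{14},\qquad I_k(x)=\frac{x\ln(x/M_k^2)}{x-M_k^2}.
\end{equation}
For small mixing, the matrix element is $(\mu'v)^2\mu w$ times the third divided difference of $I_k$ at the diagonal entries. If $m_\eta\simeq m_s\simeq M_k$, the latter is $I_k'''/6=1/(12M_k^6)$, and
\begin{equation}
m_{\nu_k}\simeq\frac{h_k\,\mu\mu'^2v^2}{48\pi^2M_k^4}.
\end{equation}
For $h_k=0.1$, $M_k=1$ TeV and $\mu\mu'^2=(2~{\rm GeV})^3$, this is $0.05$ eV. Lepton mixing is supplied by $Y_e$, which is unconstrained in this basis.

The lightest particle with $Z_5$ charge may be chosen to be an $N$ or an $s$. Superheavy gauge bosons do connect $N$ to the quarks, as in $SU(6)$, but here they carry its $Z_5$ charge. Because $g$ is an unbroken gauge transformation, no operator of any dimension lets this particle decay, although the proton is still unstable.

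The gauge couplings unify with the help of color octets and weak triplets, as in Refs.~\cite{m20,k93}. The terms $|[Z,\Sigma_r]|^2+|C\Sigma_r|^2$ leave only an octet, a triplet and a singlet of each $\Sigma_r$ light. Small $\tr\Sigma_r^\dagger\Sigma_r$ and $\tr\Sigma_r^\dagger Z\Sigma_r$ terms set the octet and triplet masses separately. Put the triplets and the $\eta_j$ at $m=1$ TeV, the octets at $M_8$, and the superheavy states at $M_U$. The SM coefficients $(b_1,b_2,b_3)=(41/10,-19/6,-7)$ change by $(2/5,2,0)$ at $m$ and by $(0,0,2)$ at $M_8$. Hence
\begin{align}
2\pi(\alpha_1^{-1}-\alpha_2^{-1})&=\frac{17}{3}\ln\frac{M_U}{M_Z}+\frac85\ln\frac{m}{M_Z},\\
2\pi(\alpha_2^{-1}-\alpha_3^{-1})&=\frac{23}{6}\ln\frac{M_U}{M_Z}+2\ln\frac{M_8}{m}.
\end{align}
With $\alpha_i^{-1}(M_Z)=(59.02,29.58,8.47)$, the solution is $M_U\simeq7\times10^{15}$ GeV and $M_8\simeq1.5\times10^5$ GeV, with $\alpha_U^{-1}\simeq36$. The lighter states of Eq.~(\ref{dim5}) fill complete $SU(5)$ multiplets. They raise $\alpha_U$ somewhat, but leave $M_U$ unchanged at this order. This completes (A).

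The model has its costs. The light masses are fine-tuned, and some allowed couplings, such as $\bar FF$, must be small. The two dimension-five operators in Eqs.~(\ref{dim5}) and (\ref{yuk}) need a cutoff or further vectorlike fermions. Above $M_U$ the one-loop coefficient is $b=-33+44+81/2>0$, which puts a Landau pole within two orders of magnitude of $M_U$. Threshold corrections, the proton lifetime and the relic abundance have not been computed. (Low-energy models with an assumed $Z_5$ or $Z_N$ are studied in Refs.~\cite{bpyz20,zn26}.) The stability argument depends on none of these points.

Consider next the smaller groups, and the proof of (B). Let $\chi$ be the character of the left-handed fermions minus its complex conjugate. Massive fermions form a self-conjugate representation of the unbroken group and drop out of $\chi$. Let $t$ be a diagonal element of $SU(5)$, so that $t\in G_{SM}$, and let $\lambda_k$ be the elementary symmetric functions of its entries. One family contributes $\lambda_2+\lambda_4-\lambda_3-\lambda_1=\det(1-t)$. A dark symmetry therefore obeys
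\begin{equation}
\chi(tg^k)=\theta^k\,n\,\det(1-t)\qquad\text{for all integers }k.
\label{master}
\end{equation}
The left side is also invariant under permutations of the $N$ eigenvalues of $tg^k$. (Weyl invariance of a chiral index has been used in a similar way to constrain $R$ symmetries~\cite{clrs26}.)

By (i), one may write $g=\diag(a,a,a,a',a',u_1,\ldots,u_{N-5})$. Choose $t$ with $t_3=1$ and otherwise generic, so that $\chi(tg)=0$. Exchanging the third and fourth entries of $tg$ gives $t'g$, where $t'_4=a/a'$ and no other entry of $t'$ equals 1. Hence $a'=a$.

Let $u_1,\ldots,u_\ell$ be those $u_i$ which differ from 1. Then $\ell\geq1$, since $g\notin G_{SM}$, and $\ell\leq3$ if $N\leq8$. For phases $z_1,\ldots,z_{5-\ell}$ with product $a^5$, the matrices
\begin{equation}
t=\diag(u_1,\ldots,u_\ell,z_1,\ldots,z_{5-\ell}),\qquad t'=a^{-1}\diag(1,\ldots,1,z_1,\ldots,z_{5-\ell})
\end{equation}
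lie in $SU(5)$. In $SU(N)$, $t$ and $t'g$ have the same eigenvalues, so
\begin{equation}
\prod_{i=1}^{\ell}(1-u_i)\prod_j(1-z_j)=\theta\,(1-a^{-1})^\ell\prod_j(1-z_j/a).
\label{swap}
\end{equation}
The left side is not identically zero, so $a\neq1$. If $z_1=1$, one of the other $z_j$ must then equal $a$. For $\ell\leq2$ this can be avoided, which is a contradiction. For $\ell=3$ it means $a^5=a$, so $a=-1$ or $\pm i$.

If $a=-1$, Eq.~(\ref{swap}) reduces to $\prod_i(1-u_i)=-8\theta$. Since $|1-u_i|\leq2$, this forces $u_1=u_2=u_3=-1$ and $\theta=-1$. If $a=\pm i$, then $g^2$ is a dark symmetry with $a=-1$ and $\theta=+1$, which has just been excluded. The only case left is $g=-1$ in $SU(8)$, with $\theta=-1$.

In that case, Eq.~(\ref{master}) says that the part $\chi_-$ of $\chi$ which is odd under $g$ equals $n\det(1-t)$ on $SU(5)$. Every character of $SU(8)$ is an integer polynomial in the characters $e_1,\ldots,e_7$ of the antisymmetric tensors, and each monomial of $\chi_-$ contains $e_1$, $e_3$, $e_5$ or $e_7$. On $SU(5)$,
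\begin{equation}
e_k=\lambda_k+3\lambda_{k-1}+3\lambda_{k-2}+\lambda_{k-3},\qquad \lambda_0=\lambda_5=1.
\end{equation}
The relation for $\chi_-$ is a polynomial identity in $(\lambda_1,\ldots,\lambda_4)$, so it may be evaluated at $(-3,1,5,-3)$. There $(e_1,e_3,e_5,e_7)=(0,0,8,0)$ and $\det(1-t)=-4$. Thus 8 divides $4n$, and $n$ is even. The restriction to odd $n$ is needed, since $\rep{56}+5\times\rep{8}^*$ has two families and is odd under $g$.

With three families, then, neither the $Z_2$ of $SU(6)$ nor the $U(1)_D$ of $SU(7)$ in Ref.~\cite{m13} can be an unbroken gauge symmetry with all exotic fermions massive. Adding multiplets does not help.

Conversely, let $N\geq9$. On $SU(9)$, the generating polynomials $\sum_ke_ky^k$ of $SU(N)$ and $SU(9)$ differ by the factor $(1+y)^{N-9}$, whose inverse is a power series with integer coefficients. Some integer combination of antisymmetric tensors of $SU(N)$ therefore restricts to $n(\rep{126}+\rep{36}^*)$. Replace each tensor of negative multiplicity by its conjugate with the opposite multiplicity. This adds only vectorlike pairs. The result is anomaly-free, because the $SU(N)$ anomaly equals that of its $SU(5)$ subgroup. This proves (B).

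Consider finally the other odd primes, and the proof of (C). The case $p=5$ is Eq.~(\ref{key}). For $p\geq7$, take $N=p+4$ and $a=1$, and let the $u_i$ be the nontrivial $p$th roots of unity. Put $x=y-1$ and $f(y)=\det(y-t)$. The characteristic polynomial of $t$ in $SU(N)$ is $fx^{p-1}$. That of $tg^k$, for $0<k<p$, is
\begin{equation}
f\,\frac{y^p-1}{y-1}=f\,x^{p-1}+(pf)\,Q,
\end{equation}
where $Q$ is an integer polynomial of degree $p-2$ which equals 1 at $x=0$.

The map $(f_1,f_2)\mapsto f_1x^{p-1}+f_2Q$, on polynomials of degree at most five, is injective modulo every prime. Indeed, a vanishing image requires $x^{p-1}$ to divide $f_2$, and $p-1>5$. The map thus has a left inverse over the integers, which recovers the same $f$ from both characteristic polynomials. In particular, $\lambda_2+\lambda_4$ is one fixed integer combination of the $e_i(tg^k)$ for all $k$. This combination of antisymmetric tensors restricts to a neutral $\rep{10}+\rep{5}^*$. Removing negative multiplicities as above and taking $n$ copies gives the required theory.

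For $p=7$ and $p=3$ there are simple three-family solutions in $SU(11)$, again with $a=1$. Let $m_k$ be the multiplicity of the rank-$k$ antisymmetric tensor minus that of its conjugate, and let $\sigma_i$ be the elementary symmetric functions of $u_1,\ldots,u_6$. The net numbers of $\rep{10}$'s and $\rep{5}^*$'s, weighted by the action of $g$, are $n_{10}=\sum_im_{i+2}\sigma_i$ and $n_{5^*}=-\sum_im_{i+1}\sigma_i$. For Georgi's model~\cite{g79}, $\rep{330}+\rep{165}^*+\rep{55}^*+\rep{11}^*$,
\begin{equation}
n_{10}=\sigma_2-\sigma_1-\sigma_5,\qquad n_{5^*}=2+\sigma_1+\sigma_2-\sigma_3.
\end{equation}
Both equal 3 at the identity, where $(\sigma_1,\ldots,\sigma_5)=(6,15,20,15,6)$. Both also equal 3 when the $u_i$ are the nontrivial seventh roots of unity, where $\sigma_i=(-1)^i$. For $\rep{462}^*+2\times\rep{165}+2\times\rep{55}^*+12\times\rep{11}^*$, with $\rep{462}$ of rank five,
\begin{equation}
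n_{10}=-4+2\sigma_1-\sigma_3+\sigma_4,\qquad n_{5^*}=12+2\sigma_1-2\sigma_2+\sigma_4-\sigma_5.
\end{equation}
Both equal 3 at the identity and for $u=(\omega,\omega,\omega,\bar\omega,\bar\omega,\bar\omega)$ with $\omega=e^{2\pi i/3}$, where $(\sigma_1,\ldots,\sigma_5)=(-3,6,-7,6,-3)$. In each model, all nontrivial powers of $g$ have the same eigenvalues, so the three net families are neutral. The singlets are vectorlike because the set of $u_i$ is self-conjugate. Georgi's fermion content thus admits a dark $Z_7$ as it stands, and copies of the second give $Z_3$ whenever three divides $n$.

It remains to show that $g^3=1$ forces three to divide $n$, for any $N$ and any fermions. Here $\theta=1$. Let $\rho=1-\omega$, and let $\mathrm{ord}$ count factors of the prime $\rho$ in $\mathbb{Z}[\omega]$, extended to fractions. Then $\ord3=2$ and $\bar\rho\equiv-\rho$ modulo $\rho^2$. Write
\begin{equation}
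P(y)=\prod_{i=1}^{N-5}(y-u_i)=x^{N-5}\Big(1+\sum_{j\geq1}\gamma_jx^{-j}\Big).
\end{equation}
The $\gamma_j$ are the elementary symmetric functions of the $1-u_i$. Hence $\ord\gamma_j\geq j$, and $\gamma_1\equiv1-\prod_iu_i=1-a^{-5}$ modulo $\rho^2$.

Now $\chi$ is an integer polynomial in the coefficients of the characteristic polynomial. By Eq.~(\ref{master}), it takes the value $nf(1)$ on both $x^{N-5}f$ and $a^5f(y/a)P$. These are polynomial identities, valid for every monic quintic with $f(0)=-1$. It is enough to find such an $f$ and a monic quintic $\tilde f$, both over $\mathbb{Z}[\omega]$, and an integer $r$ with
\begin{equation}
a^5f(y/a)\,P\equiv x^{N-5}\tilde f \pmod{\rho^{r+1}},\qquad f(1)=0,\qquad \ord\tilde f(1)=r.
\label{cong}
\end{equation}
The constant terms give $\tilde f(0)\equiv-1$, so $\tilde f(0)$ may be reset to $-1$. Applying $\chi$ then gives $n\tilde f(1)\equiv0$ modulo $\rho^{r+1}$. So $\rho$ divides $n$, and therefore 3 does.

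If $a\neq1$, let $\delta=a-1$, which has $\ord\delta=1$. Modulo $\rho^2$, one has $\gamma_1\equiv5\delta$ and $a^5\equiv1+5\delta$. Take $f=y^5-1$ and $\tilde f=f-5\delta+5\delta f/x$. Then $\tilde f(1)=20\delta$, and Eq.~(\ref{cong}) holds with $r=1$.

If $a=1$, let $r$ be the least value of $\ord\gamma_j$, and let $J$ be the largest $j$ which attains it. The estimates above give $r\geq2$. If $\omega$ and $\bar\omega$ occur $k_1$ and $k_2$ times among the $u_i$, then
\begin{equation}
\ln\Big(1+\sum_j\gamma_jx^{-j}\Big)=\sum_j(-1)^{j-1}\,\frac{k_1\rho^j+k_2\bar\rho^{\,j}}{j}\,x^{-j}.
\end{equation}
The $l$th term in the expansion of the logarithm has order at least $lr-\ord l$, which exceeds $r$ for $l\geq2$. The coefficients on the right therefore agree with the $\gamma_j$ modulo $\rho^{r+1}$. Let $s=\min(\ord k_1,\ord k_2)$. One of $k_1-k_2$ and $k_1+k_2$ has order exactly $s$, so the coefficient with $j=1$ or $j=2$ has order at most $s+2$. For $j\geq4$, the order is at least $s+j-\ord j\geq s+4$. Hence $J\leq3$, and
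\begin{equation}
f=x^J\big[y^{5-J}+(-1)^Jx\big],\qquad \tilde f=f\,\Big(1+\sum_{j\leq J}\gamma_jx^{-j}\Big)
\end{equation}
are monic quintics with $f(0)=-1$, $f(1)=0$ and $\tilde f(1)=\gamma_J$. Equation~(\ref{cong}) holds again, and (C) is proved.

Discrete anomalies are known to restrict the number of families when quarks and leptons carry the discrete charge~\cite{mr07}. The restriction found here has a different origin. All quarks and leptons are neutral, so the low-energy $Z_3$ is anomaly-free for every $n$. The condition comes entirely from the embedding in $SU(N)$.

In conclusion, unifying matter and dark matter in $SU(N)$ need not make dark matter unstable. With three families and the standard embedding of $SU(5)$, an exact dark gauge symmetry is impossible up to $SU(8)$ and possible from $SU(9)$ on. In $SU(9)$, the combination $\rep{126}+\rep{36}^*$ supports a $Z_5$ which stabilizes the lightest particle in the neutrino-mass loop. Every other odd prime order occurs in some larger group, and $Z_3$ requires the number of families to be a multiple of three.

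\end{document}
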